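# Antlers, Crowns, and Small Unsatisfiable Cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study preprocessing algorithms that identify part of an optimal solution to a vertex-deletion problem. Donkers and Jansen showed that if a graph has an *antler* of width $k$ and order $z\le k$, then $k$ vertices of a minimum feedback vertex set can be found in time $2^{O(k^5z^2)}\cdot n^{O(z)}$. They conjectured that time $f(k)\cdot n^{O(1)}$ is impossible, and asked the analogous question for Vertex Cover.

We first show that the conjecture is equivalent to a statement about formulas: no fixed-parameter algorithm separates satisfiable CNF formulas from those with an unsatisfiable subformula of length $k$. Any proof of the conjecture must therefore produce two disjoint NP sets that cannot be separated in polynomial time, which points to cryptographic assumptions.

We then prove the conjecture, and answer the question on Vertex Cover negatively, under two such assumptions on random hypergraphs. The exponential hardness of Learning with Errors (LWE) alone excludes $f(k)=2^{2^{k^\delta}}$ for all $\delta<1/2$. Near-exponential hardness of Ring-LWE excludes time $2^{k^{O(1)}}\cdot n^{O(k^\delta)}$ for all $\delta<1$, so the known exponent is essentially optimal. The lower bounds hold for vertex deletion to every nontrivial hereditary class that is closed under disjoint union.

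## 1 Introduction

The running time of a fixed-parameter tractable (FPT) algorithm for a vertex-deletion problem typically grows exponentially with the solution size. A preprocessing phase can therefore speed it up substantially by finding vertices that belong to an optimal solution. Donkers and Jansen [8] initiated the study of when such *search-space reduction* can be guaranteed. The purpose of this work is to determine the price of their guarantee.

We begin with the structures involved. Call a graph class $\mathcal H$ *admissible* if it is hereditary, closed under disjoint union, contains $K_1$, and does not contain all graphs. A *tight $\mathcal H$-separation* in $G$ is a pair $(B,H)$ of disjoint vertex sets such that $N(B)\subseteq H$ and $H$ is a minimum set whose deletion from $G[B\cup H]$ leaves a graph in $\mathcal H$. Its *width* is $|H|$. Every solution for $G$ spends at least $|H|$ vertices on $B\cup H$, so some optimal solution contains $H$. For Vertex Cover, where $\mathcal H$ is the class of edgeless graphs, this observation goes back to Nemhauser and Trotter [19]. Crown decompositions are examples, and so is a simplicial vertex together with its neighborhood.

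For Feedback Vertex Set one can allow slightly more. An *antler* is a pair $(F,H)$ of disjoint vertex sets such that $H$ is a minimum feedback vertex set of $G[F\cup H]$, and each tree of $G[F]$ has at most one edge to $V(G)\setminus(F\cup H)$. Its width is again $|H|$. It has *order* $z$ if $G[F\cup H]$ has a subgraph with feedback vertex number $|H|$ whose components each have feedback vertex number at most $z$. In particular, every antler of width $k$ has order $k$.

Finding antlers is hard [8], but a preprocessing algorithm does not have to find them. An *antler detector* takes $(G,k)$ and either correctly reports that $G$ has no antler of width $k$, or outputs at least $k$ vertices that lie in a common minimum feedback vertex set. Donkers and Jansen solve this task for antlers of order $z$ in time $2^{O(k^5z^2)}\cdot n^{O(z)}$. They conjecture that this cannot be improved to $f(k)\cdot n^{O(1)}$ [8, Section 7]. Equivalently, there is no FPT antler detector.

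We define *$\mathcal H$-detectors* in the same way, using tight $\mathcal H$-separations. A *weak* $\mathcal H$-detector has to output a correct set when a tight separation of width $k$ exists, and may behave arbitrarily otherwise. Donkers and Jansen also ask whether Vertex Cover has a weak FPT detector. Note that an antler detector is an $\mathcal H$-detector for the class of forests.

**Results.** Our first theorem is unconditional. The *length* of a CNF formula is its number of clauses plus its number of literal occurrences. A *$k$-core* is an unsatisfiable subformula of length at most $k$.

> **Small Core** (parameter: $k$)
> **Input:** A CNF formula $\varphi$ and an integer $k$.
> **Task:** Answer *unsat* if $\varphi$ has a $k$-core and *sat* if $\varphi$ is satisfiable. Otherwise either answer is allowed.

**Theorem 1.1.** *The following are equivalent.*

1. *There is an FPT antler detector.*
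2. *There is an FPT detector for Vertex Cover.*
3. *Small Core is FPT.*

*All three hold if every pair of disjoint NP sets can be separated by a set in P.*

Thus any hypothesis that implies the conjecture also implies the existence of a P-inseparable disjoint NP pair. To our knowledge, this is not known to follow from $\mathrm{FPT}\ne\mathrm{W[1]}$ or from the Exponential Time Hypothesis. Cryptography is the usual source of such pairs [11].

We prove the conjecture under two assumptions of the kind used by Applebaum, Barak, and Wigderson [3]. They are stated precisely in Section 5.1. The first says that Goldreich's local generator is pseudorandom for some polynomial stretch. The second says that detecting a dense set of $K$ vertices planted in a random hypergraph takes a polynomial time whose degree grows with $K$.

**Theorem 1.2.** *Under Hypothesis 5.1, no admissible class $\mathcal H$ has a weak FPT detector. In particular, the conjecture of Donkers and Jansen holds, and their question on Vertex Cover has a negative answer.*

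The first assumption is standard. We use the second with a planted set of constant size, which is a less studied regime. We therefore also give lower bounds from lattice assumptions.

**Theorem 1.3.** *Let $\mathcal H$ be admissible, and let $\lambda$ denote the dimension of the LWE instance.*

1. *If LWE cannot be solved in time $2^{o(\lambda)}$, then for no $\delta<1/2$ is there a weak $\mathcal H$-detector running in time $2^{2^{k^\delta}}\cdot n^{O(1)}$.*
2. *If Ring-LWE cannot be solved in time $2^{\lambda^{1-\varepsilon}}$ for any $\varepsilon>0$, then for no $\delta<1$ is there a weak $\mathcal H$-detector running in time $2^{k^{O(1)}}\cdot n^{O(k^\delta)}$. With LWE in place of Ring-LWE, the same holds for $\delta<1/2$.*

By Regev's reduction [20], the LWE assumptions follow from the corresponding worst-case quantum hardness of approximating the shortest vector length within polynomial factors. Theorem 1.3 does not cover every function $f$. It does show that the factor $n^{O(z)}$ cannot be substantially reduced while keeping a parameter dependence of the form $2^{k^{O(1)}}$.

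**Related work.** Jansen, Mizutani, Sullivan, and Verhaegh [13] obtained an analogue of the antler algorithm for Odd Cycle Transversal, again with a factor $n^{O(z)}$. Our lower bounds apply to that problem by taking $\mathcal H$ to be the bipartite graphs. Without the optimality condition, tight separations are the $(\mathcal H,k)$-separations of Jansen, de Kroon, and Włodarczyk [12].

Deciding whether a formula has a small unsatisfiable subformula is W[1]-complete [9]. This does not give hardness of Small Core, where an algorithm may refute the formula by any means. Small Core is instead a parameterized relative of weak automatability [5]. Cryptographic lower bounds for that notion go back to Krajíček and Pudlák [15], and Arteche, Carenini, and Gray [4] derived such bounds for $\mathrm{TC}^0$-Frege from LWE. Reductions from LWE with a subexponential blow-up are also used in learning theory [21, 22] and for sparse noisy linear equations [6].

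**Organization.** Section 2 outlines the proofs and Section 3 fixes conventions. Section 4 proves Theorem 1.1. Section 5 proves Theorems 1.2 and 1.3. We close with open problems in Section 6.

## 2 Outline

### 2.1 Detectors and small cores

A detector may output vertices that have nothing to do with the separation we planted. To make use of it, we encode a formula by a graph in which *every* possible output is informative. Each vertex of a minimum vertex cover either reveals whether the formula is satisfiable or names a literal occurrence that can safely be erased. Since a weak detector promises nothing on satisfiable formulas, we run it on two formulas at once, one of which has a small core.

In the other direction, we shrink the forest of an antler and isolate it by color coding. For each vertex $h$ we then write a formula describing a solution that avoids $h$ and resists all exchanges of forest vertices for their neighbors. By Hall's theorem, a matching certifies this resistance. An antler $(F,H)$ with $h\in H$ gives the formula a small core.

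### 2.2 Hiding a small core

For the lower bounds we need satisfiable formulas that look like formulas with a small core. With a local generator, the core consists of $2K$ outputs that depend on only $K$ inputs.

With LWE, the contradiction comes from a short dual vector, which may involve all the samples. We divide this vector into blocks and create a variable for every possible content of a block. Rounding is almost additive, so each variable only needs to hold a few leading bits of an inner product. The formula becomes subexponentially large, but the size of the core depends only on the number of block operations. In the ring setting, the fast Fourier transform makes this number nearly linear in the number of blocks.

| Assumption | Excluded running time |
|---|---|
| Hypothesis 5.1 | $f(k)\cdot n^{O(1)}$ |
| exponential LWE | $2^{2^{k^\delta}}\cdot n^{O(1)}$, $\delta<1/2$ |
| near-exponential LWE | $2^{k^{O(1)}}\cdot n^{O(k^\delta)}$, $\delta<1/2$ |
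| near-exponential Ring-LWE | $2^{k^{O(1)}}\cdot n^{O(k^\delta)}$, $\delta<1$ |

## 3 Preliminaries

Graphs are simple, except in Section 4.3. There we allow multigraphs, as in [8], and count loops and pairs of parallel edges as cycles. We write $N(X)$ for the open neighborhood of $X$ and $\alpha(G)$ for the independence number, and we abbreviate feedback vertex set to FVS. A set $X$ is an *$\mathcal H$-deletion set* if $G-X\in\mathcal H$. In an antler $(F,H)$, an edge from $F$ to $V(G)\setminus(F\cup H)$ is an *exit*.

Detectors are deterministic, and $k\ge1$. Time bounds are computable and non-decreasing. We stop an algorithm when it exceeds its bound, so that the bound holds on all inputs.

**Observation 3.1** ([8]). *If $(F,H)$ is an antler, then some minimum FVS contains $H$ and avoids $F$.*

Indeed, a minimum FVS $X$ has at least $|H|$ vertices in $F\cup H$. No cycle of $G-H$ meets $F$, so $(X\setminus F)\cup H$ is also a minimum FVS.

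**Observation 3.2** (cf. [12, Section 5.1]). *If $G[Z]$ is a forest and $X$ is a minimum FVS of $G$, then $|X\cap Z|\le|N(Z)|$.*

Otherwise $(X\setminus Z)\cup N(Z)$ would be a smaller FVS.

**Definition 3.3.** A *selector* takes CNF formulas $\varphi_0,\varphi_1$ and an integer $k$, and outputs an index in $\{0,1\}$. If one formula has a $k$-core and the other is satisfiable, it must output the index of the former.

## 4 Detectors and small cores

### 4.1 From vertex deletion to vertex cover

We first show that it suffices to treat Vertex Cover. We use the gadget of Lewis and Yannakakis [16], and check that it preserves tight separations.

**Lemma 4.1.** *If an admissible class $\mathcal H$ has a (weak) detector with running time $T(k,n)$, then Vertex Cover has a (weak) detector with running time $T(k,O(n^2))+n^{O(1)}$.*

*Proof.* Since $\mathcal H$ is closed under disjoint union, some connected graph lies outside $\mathcal H$. Choose a connected graph $J\notin\mathcal H$ and a vertex $c\in V(J)$, first minimizing the order $a$ of a largest component of $J-c$, and then the number $b$ of components of order $a$. Let $D$ be such a component and fix $d\in D$.

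Given $G$, orient its edges arbitrarily and build $G'$ as follows. At each vertex $v$, attach a copy of $J-D$ with $c$ identified with $v$. Replace each edge $v\to w$ by a copy of $J[D\cup\{c\}]$, with $c$ identified with $v$ and $d$ with $w$. Let $\pi\colon V(G')\to V(G)$ fix the original vertices, and send to $v$ the new vertices of the copy at $v$ and of the edges leaving $v$.

Each edge $v\to w$ gives an induced copy of $J$ that $\pi$ maps into $\{v,w\}$. Hence $\pi$ maps $\mathcal H$-deletion sets of $G'$ to vertex covers of $G$.

Conversely, let $X$ be a vertex cover of $G$. A component of $G'-X$ contains at most one original vertex. If it contains none, it has at most $a$ vertices. If it contains $v$, then removing $v$ leaves components of order at most $a$, of which only $b-1$ have order $a$. In both cases it belongs to $\mathcal H$ by the choice of $(J,c)$. So $X$ is an $\mathcal H$-deletion set of $G'$.

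The two optima are therefore equal, and $\pi$ maps every minimum deletion set injectively onto a minimum vertex cover.

Now let $(C,H)$ be a tight separation for Vertex Cover in $G$. Put $B=V((G[C\cup H])')\setminus H$. As $N_G(C)\subseteq H$, we have $N_{G'}(B)\subseteq H$. The preceding argument, applied to $G[C\cup H]$, shows that $(B,H)$ is tight. It suffices to run the detector on $(G',k)$ and apply $\pi$ to its output. ∎

### 4.2 From detection to refutation

We extend Karp's reduction [14] from satisfiability. Let $\varphi$ have $m\ge1$ clauses, where empty clauses are allowed. The graph $B_\varphi$ has one clique for each clause. This clique contains a vertex for each literal occurrence of the clause and one *default* vertex. Occurrences of complementary literals are adjacent. One further vertex $u$ is adjacent to exactly the default vertices.

To obtain $G_\varphi$, replace each vertex of $B_\varphi$ by two non-adjacent copies and each edge by a $K_{2,2}$. Then add a vertex $r$ adjacent to all copies of non-default vertices, including the copies of $u$.

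**Lemma 4.2.** *The graph $G_\varphi$ has the following properties.*

1. *If $\varphi$ is unsatisfiable, its only maximum independent set consists of $r$ and all copies of default vertices.*
2. *If $\varphi$ is satisfiable, every maximum independent set consists of both copies of $u$ and both copies of one occurrence from each clause. No two of these occurrences are complementary.*
3. *If $\varphi$ has a $k$-core, then $G_\varphi$ has a tight separation for Vertex Cover of width between $2$ and $2k$.*

*Proof.* An independent set of $B_\varphi$ has at most one vertex in each clause clique. To reach size $m+1$ it must contain $u$, and hence a non-default vertex of every clique. Thus $\alpha(B_\varphi)=m+1$ if $\varphi$ is satisfiable, and $\alpha(B_\varphi)=m$ otherwise.

An independent set of $G_\varphi$ avoiding $r$ has size at most $2\alpha(B_\varphi)$, with equality exactly when it consists of all copies of a maximum independent set of $B_\varphi$. The unique largest independent set containing $r$ has size $2m+1$. This proves (1) and (2).

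For (3), let $\psi$ be a $k$-core. Then $B_\psi$ is an induced subgraph of $B_\varphi$. Let $C$ consist of the copies of its default vertices, and $H$ of the copies of its other vertices. The set $C$ is independent and $N(C)\subseteq H$. As $\psi$ is unsatisfiable,
$$\alpha(G_\varphi[C\cup H])=2\alpha(B_\psi)=|C|.$$
So $H$ is a minimum vertex cover of this subgraph, and $2\le|H|\le2k$. ∎

**Lemma 4.3.** *Suppose that an admissible class has a weak detector with running time $T(k,n)$. Then there is a selector with running time $L^{O(1)}\cdot T(2k,O(L^2))$, where $L$ is the total length of the formulas plus $k$. If the class has a detector with running time $T(k,n)$, then Small Core can be solved within the same bound.*

*Proof.* By Lemma 4.1 we may use a (weak) detector for Vertex Cover. Suppose that one of $\varphi_0,\varphi_1$ has a $k$-core and the other is satisfiable. Let $G$ be the disjoint union of $G_{\varphi_0}$, $G_{\varphi_1}$, and $2k-1$ isolated edges. Each isolated edge is a tight separation of width one. By Lemma 4.2(3), $G$ therefore has a tight separation of width exactly $2k$.

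On $(G,2k)$ the detector returns at least $2k$ vertices of a minimum vertex cover. At most $2k-1$ of them lie on the isolated edges. We thus obtain an index $i$ and a vertex $x$ of $G_{\varphi_i}$ that is avoided by some maximum independent set of $G_{\varphi_i}$. We apply Lemma 4.2.

- If $x$ is $r$ or a copy of a default vertex, then $\varphi_i$ is satisfiable. Output $1-i$.
- If $x$ is a copy of $u$, then $\varphi_i$ is unsatisfiable. Output $i$.
- If $x$ is a copy of a literal occurrence, erase that occurrence from its clause and repeat.

Erasing an occurrence preserves the existence of a $k$-core. Here it also preserves satisfiability, because a maximum independent set avoiding $x$ selects a different occurrence in that clause. Hence the promise is maintained, and the process ends within $L$ rounds. If the promise fails and the detector returns no usable vertex, we output $0$.

For Small Core, run the same process on a single formula. Every set returned by a detector is correct, so each round preserves both satisfiability and unsatisfiability, and the first two cases decide the input. If the detector reports that there is no tight separation of width $2k$, then the current formula has no $k$-core. Neither does the input, and we answer *sat*. ∎

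### 4.3 From refutation to detection

As in [8], we first shrink the forest of an antler by reduction rules and then use color coding. We give the rules in full. The new step is Lemma 4.6, which replaces the search for an optimality certificate.

**Observation 4.4.** *Let $P_1,P_2,P_3$ be disjoint, pairwise non-adjacent vertex sets that induce forests. Suppose there are isomorphisms between these forests that preserve the number of edges to each vertex outside $P_1\cup P_2\cup P_3$. Then every FVS $X$ of $G-P_1$ that avoids $P_2\cup P_3$ is an FVS of $G$.*

Indeed, if a tree of $G[P_1]$ had two edges to $V(G)\setminus(P_1\cup X)$, its counterparts in $P_2$ and $P_3$ would give a cycle in $G-P_1-X$.

Fix $k$ and define
$$M(s)=k+(k+4)2^s,\qquad \tau(s)=s\cdot3^{(s+k+1)^2},\qquad \eta=2k(k+2).$$
Let $\beta_0=1$ and $\beta_{i+1}=1+\beta_iM(\beta_i)\tau(\beta_i)$, and put $b=\beta_\eta$. When edge multiplicities are at most two, $\tau(s)$ bounds the number of ways to choose a tree on at most $s$ vertices and attach it to $k+1$ given vertices.

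A *piece* is a set $P$ of at most $b$ vertices that induces a tree and satisfies $|N(P)|\le k+1$. All pieces can be listed in FPT time: grow a connected set from each vertex, and branch on whether an undecided neighbor belongs to $P$ or to $N(P)$. Two pieces are *twins* if they have the same neighborhood and some isomorphism between them preserves the number of edges to each neighbor.

Starting with $S=\emptyset$, we repeatedly apply the first applicable rule.

1. Suppose that $v$ has a loop, or that for some piece $P$ with $v\in N(P)$ the graph $G[P\cup\{v\}]$ has $k+2$ cycles that pairwise intersect exactly in $v$. Delete $v$ and add it to $S$.
2. Reduce any edge multiplicity above two to two.
3. Delete a vertex of degree at most one, or replace a vertex of degree two by an edge between its neighbors (a loop if they coincide).
4. If there are $M(s)$ pairwise twin pieces of size $s$, delete one of them.

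**Lemma 4.5.** *In FPT time the rules produce a graph $G'$ and a set $S$ such that:*

1. *for every minimum FVS $X'$ of $G'$, the set $S\cup X'$ is a minimum FVS of $G$;*
2. *if $G$ has an antler of width $k$, then $G'$ has an antler $(F,H)$ with $k-|S|\le|H|\le k$ and $|F|\le b':=(k+1)\,b\,\tau(b)$.*

*Proof.* Every rule decreases $|V|+|E|$, which gives the running time. We first check that each rule maintains (1), as well as an antler $(F,H)$ with $k-|S|\le|H|\le k$.

**Rule 1.** The vertex $v$ belongs to every minimum FVS. This is clear for a loop and follows from Observation 3.2 otherwise. By Observation 3.1 we have $v\notin F$, and $(F,H\setminus\{v\})$ is an antler of $G-v$.

**Rule 2.** The affected edges neither lie inside $F$ nor are exits. The feedback vertex sets of all induced subgraphs are unchanged.

**Rule 3.** A vertex of degree at most one lies on no cycle and is not in $H$, so its deletion is harmless. Let $v$ have degree two, with edges to $a$ and $a'$. The feedback vertex sets of the new graph are those of the old graph that avoid $v$. Since $v$ can be replaced by $a$ in any FVS, (1) is maintained.

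If $v\in H$, then by minimality of $H$ it lies on a cycle of $G[F\cup\{v\}]$, so $a,a'\in F$. Exchanging $v$ and $a$ between $H$ and $F$ gives another antler of the same width. Assume therefore that $v\notin H$. Then $(F\setminus\{v\},H)$ is an antler of the new graph, by the following cases.

- If $v\in F$ and $a,a'\in F\cup H$, then the exits and the feedback vertex number of $G[F\cup H]$ are unchanged.
- If $v\in F$ and $va'$ is an exit, then $v$ lies on no cycle of $G[F\cup H]$. The only exit of what remains of its tree is $aa'$.
- If $v\notin F\cup H$ and $a,a'\in F$, then $a$ and $a'$ lie in different trees, which merge into one tree without an exit.
- If $v\notin F\cup H$ and at most one of $a,a'$ is in $F$, then at most one exit is replaced by another edge leaving the same tree.

In the last two cases $G[F\cup H]$ loses no edge, so $H$ remains minimum.

**Rule 4.** Let $P$ be the deleted piece. By Observation 3.2, a minimum FVS of $G-P$ meets at most $k+1$ of the remaining twins. It avoids two of them, so by Observation 4.4 it is an FVS of $G$. This gives (1).

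At least $(k+4)2^s$ twins avoid $H$, and $k+4$ of these meet $F$ in corresponding subsets. Twins can be permuted by automorphisms of $G$, so we may choose the antler such that $P$ is one of these $k+4$. Each tree of $G[F\setminus P]$ has at most one exit in $G-P$. An FVS of $G[(F\setminus P)\cup H]$ smaller than $H$ would avoid two of the other $k+3$ twins. By Observation 4.4 it would be an FVS of $G[F\cup H]$, which is impossible. So $(F\setminus P,H)$ is an antler of $G-P$.

**Bounding the trees.** Suppose no rule applies, and let $T$ be a tree of $G'[F]$. Root it at the endpoint of its exit, or arbitrarily if it has none. The subtree below any vertex has at most $k+1$ neighbors.

By induction, a subtree of height $i\le\eta$ has at most $\beta_i$ vertices. Indeed, for $i\ge1$ the subtrees at the children of its root are pieces. They fall into at most $\tau(\beta_{i-1})$ twin classes, and by Rule 4 each class has fewer than $M(\beta_{i-1})$ members.

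Suppose some subtree $W$ has height exactly $\eta$. Then $W$ is a piece. Take a path $t_0,\dots,t_\eta$ from its root to a deepest leaf, and let $W_i$ be the component containing $t_i$ after the edges of this path are removed from $W$. For $i\ge1$, either $W_i=\{t_i\}$ or $W_i$ contains a leaf of $T$. All degrees are at least three and $W_i$ has no exit, so $W_i$ has an edge to $H$. Some $h\in H$ is therefore adjacent to $2(k+2)$ of the sets $W_i$. Pairing these sets consecutively gives $k+2$ cycles that meet only in $h$, so Rule 1 applies. This contradiction shows that $T$ has height below $\eta$, and hence at most $b$ vertices.

Finally, classify the trees by their isomorphism type together with their attachment to $H$. There are at most $\tau(b)$ classes. Keep $k+1$ trees of each class in $F$, or all of them if there are fewer. A set of fewer than $k$ vertices avoids two kept trees of every class that was shortened. By Observation 4.4, applied to one omitted tree at a time, the feedback vertex number of $G'[F\cup H]$ does not drop. We obtain an antler with $|F|\le b'$. ∎

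**Lemma 4.6.** *If Small Core is FPT, then there is an FPT antler detector.*

*Proof.* Compute $G'$ and $S$ by Lemma 4.5. If $G$ has an antler of width $k$, fix an antler $(F,H)$ as in that lemma. A coloring of $V(G')$ is *good* if $F$ is red, $H$ is blue, and the outer endpoints of all exits are green. This prescribes at most $2b'+k$ colors. Using perfect hash families [1, 18], we compute in FPT time a family of colorings that contains a good one whenever the antler exists.

Consider any coloring in the family. A *candidate* is a component of the red subgraph that is a tree and has at most one edge to green vertices. Let $Z$ be the union of the candidates. For $z\in Z$, let $\Lambda(z)$ be the set of blue neighbors of the candidate containing $z$. Then $z$ lies on no cycle of $G'-\Lambda(z)$. For the analysis, fix a minimum FVS $X^*$ of $G'$ with as many blue vertices as possible.

**Claim 4.7.** *For every vertex $h$ there is an injection $\mu$ on $X^*\cap Z$ with $\mu(z)\in\Lambda(z)\setminus(X^*\cup\{h\})$.*

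*Proof.* Let $Y\subseteq X^*\cap Z$ be non-empty, and put $\Lambda(Y)=\bigcup_{z\in Y}\Lambda(z)$. Then $(X^*\setminus Y)\cup\Lambda(Y)$ is an FVS. If $|\Lambda(Y)\setminus X^*|\le|Y|$, it is either smaller than $X^*$, or equally large with more blue vertices. Hence $|\Lambda(Y)\setminus X^*|\ge|Y|+1$, and Hall's condition holds even after removing $h$. ∎

For each blue vertex $h$ we build a formula $\Psi_h$ of polynomial length. The variables $x_v$ describe a vertex set, the variables $o_{uv}$ say that $u$ precedes $v$, and the variables $p_{zw}$, for $z\in Z$ and $w\in\Lambda(z)\setminus\{h\}$, describe a matching. The clauses are:

1. the unit clause $\neg x_h$;
2. the totality, antisymmetry, and transitivity clauses for $o$;
3. $x_u\vee x_v$ for every double edge $uv$, and $x_u\vee x_v\vee x_w\vee o_{uv}\vee o_{wv}$ whenever $u,w$ are distinct neighbors of $v$;
4. $\neg x_z\vee\bigvee_w p_{zw}$ for all $z\in Z$, the clauses $\neg p_{zw}\vee\neg x_w$, and the clauses $\neg p_{zw}\vee\neg p_{z'w}$ for $z\ne z'$.

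If $h\notin X^*$, then $\Psi_h$ is satisfiable. Use the set $X^*$, the injection of Claim 4.7, and an order in which every vertex of the forest $G'-X^*$ has at most one later neighbor in that forest.

Now suppose the coloring is good and $h\in H$. The trees of $G'[F]$ are candidates, and $\Lambda(z)\subseteq H$ for all $z\in F$. Consider the clauses that mention only vertices of $F\cup H$. Their total length is at most some computable $k'=O((b'+k)^3)$.

Suppose an assignment satisfies these clauses, and let $X\subseteq F\cup H$ be the set it describes. Then $X$ is an FVS of $G'[F\cup H]$, since otherwise the earliest vertex of a remaining cycle violates a clause in (3). By (1) and (4), the set $X\cap F$ injects into $(H\setminus X)\setminus\{h\}$, and $h\notin X$. Thus $|X|\le|H|-1$, a contradiction. So $\Psi_h$ has a $k'$-core.

Run the Small Core algorithm on every $(\Psi_h,k')$, and collect the vertices $h$ for which it answers *unsat*. For every coloring, the collected set lies in the corresponding minimum FVS $X^*$. For a good coloring it contains $H$. Let $S'$ be a largest collected set. If $|S\cup S'|\ge k$, output $S\cup S'$. Otherwise report that there is no antler of width $k$. Both answers are correct by Lemma 4.5. ∎

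### 4.4 Summary of the equivalence

*Proof of Theorem 1.1.* An antler detector is a detector for the class of forests, so (1) implies (2) by Lemma 4.1. Lemma 4.3 shows that (2) implies (3), and Lemma 4.6 shows that (3) implies (1).

For the last statement, consider the sets
$$\{(\varphi,1^{2^k}):\varphi\text{ has a }k\text{-core}\}\quad\text{and}\quad\{(\varphi,1^{2^k}):\varphi\text{ is satisfiable}\}.$$
They are disjoint. Both are in NP, because a $k$-core has at most $k$ variables. A polynomial-time separator solves Small Core in time $2^{O(k)}\cdot L^{O(1)}$. ∎

## 5 Hardness proofs

Both proofs use the following *comparison test*. Given a formula $\varphi$ and a reference formula $\varphi'$, present them to a selector in random order, and accept if it selects $\varphi'$. The test accepts whenever $\varphi$ is satisfiable and $\varphi'$ has a $k$-core. If the joint distribution of the two formulas is symmetric, it accepts with probability exactly $1/2$.

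### 5.1 No FPT detectors

Fix an integer $D\ge3$, a real $\varepsilon>0$, and a predicate $P\colon\{0,1\}^D\to\{0,1\}$. Let $\Gamma$ be a list of $m=\lceil n^{1+\varepsilon}\rceil$ independent, uniformly random $D$-tuples of distinct elements of $[n]$. Goldreich's generator [10] maps $x\in\{0,1\}^n$ to the string $P_\Gamma(x)\in\{0,1\}^m$ obtained by applying $P$ to the bits indexed by each tuple.

For $K\ge D$, obtain $\Gamma_K$ from $\Gamma$ by choosing a random $K$-subset of $[n]$ and $2K$ random positions in the list, and redrawing the tuples at these positions inside that subset.

**Hypothesis 5.1.** *For some $D$, $\varepsilon$, and $P$, both of the following hold.*

1. *Every randomized polynomial-time algorithm distinguishes $(\Gamma,P_\Gamma(x))$ from $(\Gamma,y)$, for uniform $x$ and $y$, with advantage below $1/10$ for all large $n$.*
2. *For every $c$ there is a $K\ge D$ such that no randomized $O(n^c)$-time algorithm distinguishes $\Gamma$ from $\Gamma_K$ with advantage at least $1/4$ for all large $n$.*

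Part (1) is the usual assumption on local generators with polynomial stretch [2]. Part (2) is a version of the decisional unbalanced expansion assumption of [3] with a planted set of constant size. The idea of exposing the generator through a small non-expanding set also comes from [3].

*Proof of Theorem 1.2.* Suppose a weak FPT detector exists. Lemma 4.3 gives a selector with running time $f(k)\cdot L^{O(1)}$.

For a list $\Delta$ of $m$ tuples and $y\in\{0,1\}^m$, let $\varphi_y$ express $P_\Delta(x)=y$ with at most $2^D$ clauses of width $D$ per tuple. Given $\Delta$, draw $x$ and $y'$ uniformly, and put $y=P_\Delta(x)$. Run the comparison test on $\varphi_y$ with reference $\varphi_{y'}$ and $k=2K\cdot2^D(D+1)$. For each fixed $K$ this takes time $O(n^c)$, where $c$ does not depend on $K$.

Suppose $\Delta=\Gamma_K$. The formula $\varphi_y$ is satisfiable. The $2K$ planted outputs depend on $K$ input bits, so they attain at most $2^K$ of their $2^{2K}$ possible values. Hence $\varphi_{y'}$ has a $k$-core, and the test accepts, with probability at least $1-2^{-K}\ge7/8$.

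Suppose $\Delta=\Gamma$. If $y$ were uniform, the test would accept with probability $1/2$. By part (1), it accepts with probability below $3/5$ for all large $n$.

Since $7/8-3/5>1/4$ and $K\ge D$ was arbitrary, this contradicts part (2). ∎

### 5.2 Lower bounds from lattices

Let $\lambda$ be a power of two, and let $q$ be the least prime congruent to $1$ modulo $2\lambda^5$. By Linnik's theorem, $q=\lambda^{O(1)}$. Put $\ell=\lfloor\log_2q\rfloor+1$ and $m=\ell\lambda$.

In *LWE* [20], the matrix $A\in\mathbb Z_q^{m\times\lambda}$ is uniform. The task is to distinguish $(A,As+e)$ from $(A,b)$, where $s$ and $b$ are uniform, and the entries of $e$ are independent rounded Gaussians of mean zero and standard deviation $\lambda$. In *Ring-LWE* [17], the matrix $A$ instead stacks the matrices of multiplication by $\ell$ uniform elements $a_1,\dots,a_\ell$ of $R=\mathbb Z_q[X]/(X^\lambda+1)$. To *solve* either problem means to achieve advantage at least $1/4$ for all large $\lambda$.

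With probability $1-o(1)$ we have $\|e\|_1\le m\lambda^2$. Moreover, since $2^m>q^\lambda$, the pigeonhole principle gives a nonzero $r\in\{0,\pm1\}^m$ with $A^{\mathsf T}r=0$. The well-known dual attack tests whether $\langle r,b\rangle$ is small. We turn this test into a core without knowing $r$.

**Definition 5.2.** Let $\mathcal D\subseteq\mathbb Z_q^\lambda$ contain $0$. A *move* on a list of elements of $\mathcal D$ replaces two entries by two elements of $\mathcal D$ with the same sum.

A *$t$-scheme* for $A$ consists of such a set $\mathcal D$ and a set $\mathcal R\subseteq\{0,\pm1\}^m$ with $A^{\mathsf T}\mathcal R\subseteq\mathcal D$ and the following property. Every $r\in\{0,\pm1\}^m$ with $A^{\mathsf T}r=0$ is a sum $r_1+\dots+r_p$ of members of $\mathcal R$ such that the list $A^{\mathsf T}r_1,\dots,A^{\mathsf T}r_p$, padded with zeros, can be made all-zero in at most $t-p$ moves.

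**Lemma 5.3.** *Let $2\le t\le2\lambda$ and let $\lambda$ be large. Given $A$, a $t$-scheme, and $b\in\mathbb Z_q^m$, one can construct in time $(\lambda+|\mathcal D|+|\mathcal R|)^{O(1)}$ a CNF formula $\varphi_b$ such that:*

1. *if $b=As+e$ with $\|e\|_1\le m\lambda^2$, then $\varphi_b$ is satisfiable;*
2. *if $b$ is uniform, then $\varphi_b$ has an $O(t\log t)$-core with probability at least $99/100$.*

*Proof.* Let $Q$ be a power of two with $800t\le Q<1600t$. For $y\in\mathbb Z_Q$, write $|y|$ for its cyclic distance from zero. Define $\rho\colon\mathbb Z_q\to\mathbb Z_Q$ by $\rho(y)=\lfloor Qy/q\rfloor$. Then
$$\rho(y+y')-\rho(y)-\rho(y')\in\{0,1\}.\tag{1}$$

Introduce a variable $x_v\in\mathbb Z_Q$ for every $v\in\mathcal D$, and impose these constraints:

- $x_0=0$;
- $|x_v+x_{v'}-x_w-x_{w'}|\le1$ whenever $v,v',w,w'\in\mathcal D$ and $v+v'=w+w'$;
- $|x_{A^{\mathsf T}r}-\rho(\langle r,b\rangle)|\le1$ for every $r\in\mathcal R$.

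Write the variables in binary. Each constraint is checked by a circuit with $O(\log Q)$ gates. With a private variable for each gate, it becomes a CNF formula of length $O(\log Q)$. Let $\varphi_b$ be the conjunction of these formulas.

For the first statement, set $x_v=\rho(\langle v,s\rangle)$. Then $x_0=0$, and the constraints of the second kind hold by (1). Those of the third kind hold because $\langle r,b\rangle=\langle A^{\mathsf T}r,s\rangle+\langle r,e\rangle$, and the integer $\langle r,e\rangle$ has absolute value at most $m\lambda^2\le q/Q$.

For the second statement, fix a nonzero $r\in\{0,\pm1\}^m$ with $A^{\mathsf T}r=0$, independently of $b$. Take $r_1,\dots,r_p$ and the moves given by the scheme. Consider the constraint $x_0=0$, the constraints of these moves, and the constraints of $r_1,\dots,r_p$. Their encodings have total length $O(t\log t)$.

Suppose they can all be satisfied. Each move changes the sum of the $x$-values on the list by at most one, and the final sum is zero. Therefore
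$$\Bigl|\sum_{h=1}^p\rho(\langle r_h,b\rangle)\Bigr|\le(t-p)+p=t.$$
Applying (1) a total of $p-1$ times gives $|\rho(\langle r,b\rangle)|<2t$. But $\langle r,b\rangle$ is uniform in $\mathbb Z_q$, so this event has probability at most $4t\lceil q/Q\rceil/q\le8t/Q\le1/100$. ∎

**Lemma 5.4.** *Let $g$ be a power of two with $2\le g\le\sqrt\lambda$. In time $2^{O(\lambda\log\lambda/g)}$ one can construct a $2g^2$-scheme for any matrix $A$, and an $O(g\log^2\lambda)$-scheme for any Ring-LWE matrix.*

*Proof.* **General matrices.** Split the $m$ rows into $g$ equal groups and the $\lambda$ columns into $g$ equal blocks. Let $\mathcal R$ contain all vectors in $\{0,\pm1\}^m$ supported on one group. Let $\mathcal D$ contain all vectors supported on one block. Also include, for each $r\in\mathcal R$ and $0\le i<g$, the vector $A^{\mathsf T}r$ with its first $i$ blocks set to zero. Both sets have size $2^{O(\lambda\log\lambda/g)}$.

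Given $r$ with $A^{\mathsf T}r=0$, split it by groups into $r_1,\dots,r_g$. Using $g-1$ moves for each $h$, split $A^{\mathsf T}r_h$ into its blocks, detaching one block at a time. Using $g-1$ moves for each block, add up the $g$ vectors supported on it. All these sums are zero. The total cost is $g+2g(g-1)\le2g^2$.

**Ring matrices.** Identify $r$ with a tuple $(r_1,\dots,r_\ell)\in R^\ell$. Multiplication by $X$ is a signed permutation of the coefficients, so its transpose is multiplication by $X^{-1}$. Hence
$$A^{\mathsf T}r=\sum_j\bar a_jr_j,\qquad\text{where }\bar a_j=a_j(X^{-1}).$$
Put $d=\lambda/g$, and let $U$ be the space of polynomials of degree below $d$. Let $\mathcal R$ contain the $\{0,\pm1\}$-vectors in which one component $r_j$ lies in $X^{hd}U$, for some $0\le h<g$, and all other components are zero. Every $r\in\{0,\pm1\}^m$ is a sum of $\ell g$ such vectors.

We follow the Cooley–Tukey recursion [7]. Since $2\lambda$ divides $q-1$, we can repeatedly split $X^\lambda+1$ using
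$$X^{2a}-\omega^2=(X^a-\omega)(X^a+\omega).$$
At level $i\le\log_2g$ this gives $2^i$ pairwise coprime binomials of degree $\lambda/2^i$. For each of them, let $\theta\in R$ be the element that is $1$ modulo this binomial and $0$ modulo the others of its level. Let $\mathcal D$ be the union of the spaces
$$\bar a_j\,\theta\,X^{hd}U\qquad(j\le\ell,\ \ \theta\text{ of level }i\le\log_2 g,\ \ 0\le h<g/2^i)$$
and of the ideals $\theta R$ for $\theta$ of the last level. These are $\lambda^{O(1)}$ spaces of dimension at most $d$, which gives the time bound.

Our list starts with one entry in each space of level zero. Suppose $\theta$ splits into $\theta_+$ and $\theta_-$, belonging to $X^a-\omega$ and $X^a+\omega$. Then $\theta=\theta_++\theta_-$ and $X^a\theta_\pm=\pm\omega\theta_\pm$. For $y,y'\in U$ and $0\le h<a/d$ we obtain
$$\theta X^{hd}y+\theta X^{hd+a}y'=\theta_+X^{hd}(y+\omega y')+\theta_-X^{hd}(y-\omega y').$$
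Multiplied by $\bar a_j$, this identity is a move. Thus $\ell g/2$ moves take the whole list to the next level.

At the last level, each of the $g$ ideals $\theta R$ holds $\ell$ entries. We add them up with $g(\ell-1)$ moves in total. The ring is the direct sum of these ideals and the list sums to zero, so each resulting entry is zero. The total cost is $O(\ell g\log g)=O(g\log^2\lambda)$. ∎

*Proof of Theorem 1.3.* Suppose $\mathcal H$ has a weak detector with running time $T(k,n)$. Given a challenge $(A,b)$, construct a scheme by Lemma 5.4 and draw a uniform vector $b'$. Run the comparison test on $\varphi_b$ with reference $\varphi_{b'}$, using the selector of Lemma 4.3 and the core length of Lemma 5.3.

If $b$ is uniform, the test accepts with probability $1/2$. If $b=As+e$, it accepts with probability at least $99/100-o(1)$. We therefore solve the problem in time $N^{O(1)}\cdot T(\kappa,N)$, where
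$$N=2^{O(\lambda\log\lambda/g)},\qquad
\kappa=\begin{cases}O(g^2\log g)&\text{for LWE,}\\ O(g\log^3\lambda)&\text{for Ring-LWE.}\end{cases}$$

For (1), choose $\varepsilon>0$ with $2(1+\varepsilon)\delta<1$, and take $g=\Theta((\log\lambda)^{1+\varepsilon})$. Then $\kappa^\delta=o(\log\lambda)$, so $2^{2^{\kappa^\delta}}=2^{\lambda^{o(1)}}$. Also $N=2^{o(\lambda)}$. The total time is $2^{o(\lambda)}$.

For (2), let $T(k,n)=O(2^{k^C}n^{Ck^\delta})$ with $C\ge1$, where we may assume $\delta>0$. Take $g=\Theta(\lambda^\gamma)$ with $\gamma=1/(4C)$. In both settings $\kappa^C\le\lambda^{1/2+o(1)}$. For Ring-LWE, the logarithm of $N^{O(\kappa^\delta)}$ is at most $\lambda^{1-\gamma(1-\delta)+o(1)}$. For LWE it is at most $\lambda^{1-\gamma(1-2\delta)+o(1)}$. In the stated ranges of $\delta$, the total time is at most $2^{\lambda^{1-\varepsilon}}$ for some $\varepsilon>0$. ∎

## 6 Conclusion

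Exploiting antlers of bounded width in FPT time is equivalent to refuting formulas with small cores in FPT time. This equivalence yields conditional lower bounds for every admissible vertex-deletion problem. Several questions remain.

**Weaker assumptions.** Can the conjecture be proved for every function $f$ from LWE alone, or from the first part of Hypothesis 5.1 alone? Our lattice argument stops at doubly exponential $f$ because the dual vector has $\Theta(\lambda\log\lambda)$ bits, which forces more than $\log\lambda$ blocks.

**The exponent.** Can the bound $n^{k^{1-o(1)}}$ be obtained from plain LWE? It would suffice to reduce the number of moves in Lemma 5.4 to $g^{1+o(1)}$ for unstructured matrices.

**Other deletion problems.** For which admissible classes does an FPT algorithm for Small Core give an FPT detector? Odd Cycle Transversal is a natural next case.
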